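\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\shd}{\mathcal S}
\newcommand{\drk}{\mathfrak D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Homological shadows of arbitrary free group automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The prefixes of a word in $F_n$ trace out a path in $H_1(F_n;\R)$, its shadow. Hadari found the limits of the shadows of $f^k(x)$, and of their occupation measures, when $f$ is a fully irreducible automorphism acting with finite order on homology. We remove both hypotheses. For every $f$ and $x$ there is a linear rescaling under which the shadows and the measures converge along arithmetic progressions, and the limit shape loses no dimension. If the action on homology has finite order, the shape is a finite union of rational polytopes, approached at rate $O(1/k)$, and the measure is a mixture of simplex splines.
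\end{abstract}
\maketitle

\section{Introduction}

Let $F_n$ be the free group with basis $a_1,\dots,a_n$. We write $[w]\in\Z^n$ for the homology class of $w\in F_n$, and $f_{ab}\in GL_n(\Z)$ for the action of $f\in\Aut(F_n)$ on homology. The class of $f^k(x)$ is given by linear algebra, but the classes of its prefixes are not. We consider the following questions about them.
\begin{enumerate}
\item Does the set of these classes have a limit shape?
\item Does the class of a random prefix have a limit law?
\end{enumerate}
Hadari \cite{H1} answered both when $f$ is fully irreducible and $f_{ab}$ has finite order. After division by $k$, the set converges to a convex rational polytope and the law converges to a point mass, and neither limit depends on the element $x$ of infinite orbit. In this paper we answer both questions for all automorphisms.

\subsection{Two examples}
Define an automorphism of $\langle a,b,c\rangle$ by
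\[f(a)=a,\qquad f(b)=aba^{-1},\qquad f(c)=abcb^{-1}a^{-1}.\]
Then $f_{ab}=I$ and $f^k(c)=a^kb^kcb^{-k}a^{-k}$. After division by $k$, the classes of the prefixes fill out the broken line through $0$, $[a]$ and $[a]+[b]$, and a random prefix is spread along this line. Starting from $b$ gives only the first segment. So without irreducibility we lose convexity, concentration at a point, and independence of $x$.

Next let $g(a)=a$, $g(b)=ba$, $g(c)=cb$, so that
\[g^k(c)=c\,b\,(ba)(ba^2)\cdots(ba^{k-1}).\]
Dividing by the diameter leaves only a segment. If we instead divide the three coordinates by $k^2$, $k$ and $1$, the limit consists of the segment from $0$ to $[c]$ and the parabola $\{(t^2/2,t,1):0\le t\le1\}$. To see the whole shape, one has to rescale different directions differently.

\subsection{Shadows and darkness}
We use the terminology of \cite{H1}. Elements of $F_n$ are identified with reduced words. A word $w$ determines a lattice path that starts at $0$ and makes the step $\pm[a_i]$ for each letter $a_i^{\pm1}$. Its image is the \emph{shadow} $\shd w\subset\R^n$. Fix positive numbers $l(a_i)$, let the step $\pm[a_i]$ be traversed at constant speed in time $l(a_i)$, and let $l(w)$ be the total time. For $w\ne1$, the \emph{darkness} $\drk w$ is the law of the position at a uniformly chosen time. Compact sets converge in the Hausdorff metric $d_H$, and measures converge in the weak-* topology.

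\subsection{The main theorems}

\begin{theorem}[Limit shape]\label{shape}
Let $f\in\Aut(F_n)$ and $1\ne x\in F_n$. There is $p\ge1$ such that the following holds for each $0\le r<p$. Put $w_k=f^{pk+r}(x)$ and $B=f_{ab}^p$, and let $B_s$ be the semisimple part of $B$. There is a $B_s$-invariant decomposition
\[\R^n=V_0\oplus V_1\oplus\dots\oplus V_n\oplus V_\infty,\]
in which $BV_\infty=V_\infty$ and the eigenvalues of $B_s$ have modulus $1$ on $V_1,\dots,V_n$ and modulus greater than $1$ on $V_\infty$, with the following property. Let
\[
D_k=\begin{cases} I&\text{on }V_0,\\ k^{-d}B_s^{-k}&\text{on }V_d,\quad 1\le d\le n,\\ B^{-k}&\text{on }V_\infty.\end{cases}
\]
Then $D_k\shd w_k$ converges to a compact connected set $K$. For all large $k$, the sets $K$, $\shd w_k$ and $D_k\shd w_k$ span the same subspace.
\end{theorem}

\begin{theorem}[Limit law]\label{dark}
In the setting of Theorem \ref{shape}, for every choice of the lengths $l(a_i)$, the measures $(D_k)_*\drk w_k$ converge to a probability measure on $K$.
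\end{theorem}

Residue classes cannot be avoided. Under $a\mapsto b$, $b\mapsto b^{-1}a^{-1}$, the shadows of the iterates of $a$ span subspaces of dimensions $1,1,2,1,1,2,\dots$.

Because no dimension is lost, $K$ determines every other scaling limit of the shadows. In the next statement, $U$ is the elliptic part of $f_{ab}$: it is semisimple, its eigenvalues have modulus $1$, it commutes with $f_{ab}$, and $U^{-1}f_{ab}$ has positive eigenvalues.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{shape}:
\begin{enumerate}
\item If $L_k:\R^n\to\R^m$ are any linear maps and a subsequence of $L_k\shd w_k$ converges, then its limit is a linear image of $K$.
\item If the sets $\shd f^k(x)$ are not uniformly bounded, then there are $\lambda\ge1$ and an integer $d\ge0$ such that the whole sequence $k^{-d}\lambda^{-k}U^{-k}\shd f^k(x)$ converges to a compact set other than $\{0\}$. Under the same rescaling, $\drk f^k(x)$ converges along each residue class modulo $p$.
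\end{enumerate}
\end{corollary}

When $f_{ab}$ has finite order, the limits can be described precisely. The \emph{simplex spline} with knots $v_1,\dots,v_s$ is the law of $\sum t_iv_i$, where $(t_i)$ is uniform on the simplex $\{t_i\ge0,\ \sum t_i=1\}$. For $s=1$ it is a point mass.

\begin{theorem}[Finite order on homology]\label{finite}
Suppose that $f_{ab}$ has finite order, and let $x\neq1$.
\begin{enumerate}
\item There is a connected finite union $K(f,x)\ni0$ of convex polytopes with rational vertices such that
\[d_H\big(k^{-1}f_{ab}^{-k}\shd f^k(x),\,K(f,x)\big)=O(1/k).\]
\item For fixed $f$, only finitely many sets $K(f,x)$ occur. For $\psi\in\Aut(F_n)$ we have $K(\psi f\psi^{-1},\psi(x))=\psi_{ab}K(f,x)$.
\item Let $\rho\ge1$ and $s\ge1$ be determined by $|f^k(x)|\asymp k^{s-1}\rho^k$. Along each residue class modulo $p$, the measures $(k^{-1}f_{ab}^{-k})_*\drk f^k(x)$ converge to a finite convex combination of simplex splines, each with $s$ knots in $\Q(\rho)^n$.
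\item Conversely, every connected finite union of convex polytopes that contains $0$ is a linear image of some $K(g,y)$, where $g$ is an automorphism of a free group of finite rank and $g_{ab}=I$.
\end{enumerate}
\end{theorem}

\subsection{Relation to earlier work}
The closest work is \cite{H1}, whose polytopes were applied in \cite{H2} to homological actions on finite covers. We take from \cite{H1} the idea of coding points of a shadow by paths in a labeled graph, and of studying darkness through a Markov chain on that graph. For substitutions this coding goes back to Dumont and Thomas \cite{DT}. Polytopes spanned by cycle averages appear in the work of Fried \cite{Fr} and Ziemian \cite{Zi}.

Some projections of $K$ are familiar in special cases. Convergence in the expanding directions is the mechanism behind Dekking's recurrent sets \cite{De}. In the contracting directions one obtains Rauzy fractals \cite{Ra}, constructed for fully irreducible Pisot automorphisms in \cite{ABHS}. For primitive substitutions, Adamczewski \cite{Ad} determined the order of the discrepancy, and Lemma \ref{neutral} is a version of his dichotomy for eigenvalues of modulus one. Limit laws for such eigenvalues are studied in \cite{BBH,PS}. Goldwurm and Lonati \cite{GL} found piecewise polynomial limit laws for automata with several components. The form of the growth of $|f^k(x)|$ in Theorem \ref{finite}(3) is known \cite{Le}.

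Gupta \cite{Gu} and Hilion and Levitt \cite{HL} derive substitutions from completely split train tracks, and \cite{HL} identifies exceptional paths as the main obstacle to doing so. We need a single substitution that produces the reduced words $f^k(x)$ exactly, in the given basis, together with their positions in homology. We construct it first. The rest of the proof analyzes this substitution, with no assumption of primitivity and none on the spectrum of $f_{ab}$.

\section{Background and notation}

The letter $C$ denotes constants independent of $k$ and of the path under consideration.

\subsection{Graphs}
The initial and terminal vertices of an edge or path $\gamma$ in a finite directed graph are $\iota(\gamma)$ and $\tau(\gamma)$. A \emph{component} is a strongly connected component that contains a cycle. An edge is \emph{recurrent} if it lies in a component, and \emph{transient} otherwise. A path crosses each transient edge at most once.

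\subsection{Random closed paths}
\begin{lemma}\label{bridge}
Let $\Delta$ be a directed graph whose adjacency matrix is positive, with Perron--Frobenius eigenvalue $\rho_\Delta$. Fix a vertex, and choose $e_1\cdots e_m$ uniformly among the closed paths of length $m$ based there.
\begin{enumerate}
\item There are $u_m\rho_\Delta^m$ such paths, where $0<u_m\le1$ and $u_m$ has a positive limit.
\item For fixed $J$, the joint law of the first $J$ and the last $J$ edges converges as $m\to\infty$.
\item There is a probability measure $\nu_\Delta$ on the edges, with values in $\Q(\rho_\Delta)$, such that for each function $g$ on the edges and all constants $|t_j|\le1$,
\[\mathbb E\Big|\sum_{j=1}^m t_j\big(g(e_j)-\nu_\Delta(g)\big)\Big|^2\le C_g\,m.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be a positive right eigenvector. Consider the Markov chain that leaves $\iota(e)$ along $e$ with probability $v(\tau(e))/(\rho_\Delta v(\iota(e)))$. It is irreducible and aperiodic, and it gives each of our closed paths probability $\rho_\Delta^{-m}$. Thus $u_m$ is a return probability, and our random path is the chain conditioned on an event of probability bounded below. Let $\nu_\Delta$ be the stationary law on edges, which solves a linear system over $\Q(\rho_\Delta)$. The three statements follow from exponential convergence to stationarity.
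\end{proof}

\subsection{Completely split train tracks}
Let $\varphi:G\to G$ be a homotopy equivalence of a finite graph that takes vertices to vertices. Write $\varphi_\#(\alpha)$ for the reduced path homotopic to $\varphi(\alpha)$ relative to its endpoints. A decomposition $\alpha=\alpha_1\cdots\alpha_m$ is a \emph{splitting} if $\varphi^k_\#(\alpha)=\varphi^k_\#(\alpha_1)\cdots\varphi^k_\#(\alpha_m)$ without cancellation for all $k$. A nontrivial path with $\varphi_\#(\alpha)=\alpha$ is a \emph{Nielsen path}. It is \emph{indivisible} if it is not a concatenation of two Nielsen paths.

We use the following results of Feighn and Handel \cite[Section 4, in particular Theorem 4.28 and Lemmas 4.6, 4.25, 4.42]{FH}. For the last assertion see \cite[Corollary 3.17]{FH} and \cite[Section 2]{BH}.

\begin{theorem}\label{CT}
Every outer automorphism of a free group $F$ of finite rank at least two has a positive power represented by a map $\varphi:G\to G$, called a CT, with the following properties. There are three kinds of reduced edge paths, called \emph{terms}:
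\begin{enumerate}
\item[(i)] edges of irreducible strata and taken connecting paths in zero strata, of which there are finitely many;
\item[(ii)] indivisible Nielsen paths, all of which have their endpoints at vertices;
\item[(iii)] exceptional paths $Eu^m\bar E'$, $m\in\Z$. Here $(E,u,E')$ ranges over a finite set, $u$ is a closed Nielsen path, and $E,E'$ are edges with $\varphi(E)=Eu^t$, $\varphi(E')=E'u^{t'}$ and $t\ne t'$.
\end{enumerate}
Call a path \emph{completely split} if it has a splitting into terms. The $\varphi_\#$-image of a term is nontrivial and completely split. For every edge path $\alpha$, the path $\varphi_\#^k(\alpha)$ is completely split for all large $k$.

If $\Phi\in\Aut(F)$ is in the outer class of $\varphi$ and its fixed subgroup has rank at least two, then the lift $\tilde\varphi$ satisfying $\tilde\varphi(gy)=\Phi(g)\tilde\varphi(y)$ fixes a point of the universal cover $\tilde G$.
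\end{theorem}

Replacing $u$ by $\bar u$ if necessary, we always arrange that $t>t'$ in (iii). Note that $\varphi_\#(Eu^m\bar E')=Eu^{m+t-t'}\bar E'$.

\subsection{Bounded cancellation}
An automorphism is a quasi-isometry of the Cayley tree, so it takes the vertices of a geodesic to a set at bounded Hausdorff distance from a geodesic. Abelianizing gives the following lemma from \cite{H1}.

\begin{lemma}\label{bcc}
For each $\psi\in\Aut(F_n)$, the distance $d_H(\shd\psi(w),\psi_{ab}\shd w)$ is bounded independently of $w$.
\end{lemma}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{shape}}

\subsubsection{A substitution model}
Let $\cA$ be a finite alphabet and $o$ an additional letter. Let $\sigma$ be a substitution that sends each letter of $\cA\cup\{o\}$ to a nonempty word over $\cA$. Its graph $\Gamma$ has these letters as vertices, with one edge from $b$ to $b'$ for each occurrence of $b'$ in $\sigma(b)$. The positions in $\sigma^k(o)$ correspond to the set $\cP_k$ of paths of length $k$ starting at $o$, and the letter in position $\gamma$ is $\tau(\gamma)$. Given $B\in GL_n(\Z)$ and edge labels $c(e)\in\Z^n$, define for any path
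\[T(e_1\cdots e_k)=\sum_{j=1}^kB^{k-j}c(e_j).\]
A \emph{model over $B$} for a sequence $w_1,w_2,\dots$ in $F_n$ consists of $\sigma$, $c$, and a possibly empty word $h(b)$ in the $a_i^{\pm1}$ for each $b\in\cA$, such that:
\begin{enumerate}
\item[(M1)] $w_k=h(\sigma^k(o))$, without cancellation;
\item[(M2)] the prefix of $w_k$ that precedes the block in position $\gamma\in\cP_k$ has class $T(\gamma)$;
\item[(M3)] $\#\cP_k\le C|w_k|$.
\end{enumerate}
In particular,
\begin{equation}\label{union}
\shd w_k=\bigcup_{\gamma\in\cP_k}\big(T(\gamma)+\shd h(\tau(\gamma))\big).
\end{equation}

\begin{prop}\label{model}
For every $f\in\Aut(F_n)$ there is $p_0\ge1$ such that, for every $x\ne1$ and all large $k_0$, the sequence $f^{p_0(k+k_0)}(x)$, $k\ge1$, has a model over $f_{ab}^{p_0}$.
\end{prop}

\begin{proof}
\emph{Step 1: a substitution for paths in a CT.} Let $F=F_n*F_2$. Choose $p_0$ so that the outer class of $\Phi=f^{p_0}*\mathrm{id}$ has a CT $\varphi:G\to G$. The lift $\tilde\varphi$ fixes a point $y$, and hence fixes $gy$ for $1\ne g\in F_2$. The segment $[y,gy]$ is either fixed pointwise or contains a lift of an indivisible Nielsen path with fixed endpoints. In both cases $\tilde\varphi$ fixes a vertex $*$, which we take as base point.

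For large $k_0$, the reduced loops $\alpha_k$ representing $\Phi^{k+k_0}(x)$, $k\ge1$, are completely split. We split $\alpha_{k+1}$ by replacing each term of $\alpha_k$ with the terms of its image. Each term of kind (ii) or (iii) that arises is an iterate of a term occurring in $\alpha_1$ or in the image of a term of kind (i). So, apart from exceptional paths with $m\ge0$, only finitely many terms arise.

Take one letter $b$ for each of these finitely many terms, and let $\chi(b)$ be the term. For each exceptional family, take three more letters $\mathsf X,\mathsf Y,\mathsf Z$ with $\chi(\mathsf X)=E$, $\chi(\mathsf Y)=u$, $\chi(\mathsf Z)=\bar E'$. For $m\ge0$, spell $Eu^m\bar E'$ as $\mathsf X\mathsf Y^m\mathsf Z$. Put
\[\sigma_0(\mathsf X)=\mathsf X\mathsf Y^{t-t'},\qquad\sigma_0(\mathsf Y)=\mathsf Y,\qquad\sigma_0(\mathsf Z)=\mathsf Z,\]
and for the other letters let $\sigma_0(b)$ be the spelling of $\varphi_\#(\chi(b))$. Then $\sigma_0$ erases no letter, and it takes the spelling $\mathbf b(k)$ of $\alpha_k$ to $\mathbf b(k+1)$. If $Pb$ is a prefix of $\mathbf b(k)$, then
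\begin{equation}\label{offset}
\chi(\sigma_0(P))\simeq\varphi(\chi(P))\,\delta_b,
\end{equation}
where $\delta_b=u^{-t'}$ for $b=\mathsf Y,\mathsf Z$, and $\delta_b$ is trivial otherwise.

\emph{Step 2: returning to the basis.} Fix an equivariant map $q$ from the vertices of $\tilde G$ to $F$ with $q(*)=1$. It is a quasi-isometry to the Cayley tree of $F$, taken with respect to a basis containing $a_1,\dots,a_n$. Write $\mathbf b(k)=b_1\cdots b_N$. Lift $\chi(b_1\cdots b_i)$ starting at $*$, and let $g_i$ be the image of its endpoint under $q$. Then $g_0=1$, $g_N=\Phi^{k+k_0}(x)$, and $g_{i-1}^{-1}g_i$ depends only on $b_i$. Since $\alpha_k$ is reduced,
\begin{equation}\label{qg}
C^{-1}|i-j|-C\le|g_i^{-1}g_j|\le C|i-j|\qquad(0\le i,j\le N).
\end{equation}
Let $z_i$ be the longest common prefix of $g_i,\dots,g_N$. Then $z_0=1$, $z_N=g_N$, and $z_{i-1}$ is a prefix of $z_i$. So $g_N$ is the product of the words $z_{i-1}^{-1}z_i$ without cancellation, and all $z_i$ lie in $F_n$.

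We claim that $g_i^{-1}z_i$ is determined by the letters within a bounded distance of position $i$, where $\mathbf b(k)$ is padded with blanks at both ends. Set $g_j=1$ for $j<0$ and $g_j=g_N$ for $j>N$. The point $z_i$ is the projection of $1$ to the convex hull $H$ of $\{g_j:j\ge i\}$. This hull is the union of the segments $[g_j,g_{j+1}]$, $j\ge i$. By \eqref{qg} there is a uniform $R$ such that, for $i\ge R$, the hull of $g_0,\dots,g_{i-R}$ is disjoint from $H$. Hence, for every $i$, the point $z_i$ is also the projection of $g_{i-R}$ to $H$. It therefore lies on $[g_{i-R},g_i]$, within $CR$ of $g_i$. By \eqref{qg} again, it lies in the hull of $g_i,\dots,g_{i+R'}$ for a uniform $R'$, and so it is the projection of $g_{i-R}$ to that smaller hull. This proves the claim.

\emph{Step 3: windows.} We now use the usual block recoding (see \cite{Qu}). The \emph{window} at position $i$ is $(b_{i-L},\dots,b_{i+L})$, where $L>\max(R,R')+1$. Let $\cA$ be the set of windows occurring in the words $\mathbf b(k)$. Since $\sigma_0$ erases no letter, the window at $i$ determines the windows in $\mathbf b(k+1)$ of all the letters of the block $\sigma_0(b_i)$. This defines $\sigma$ on $\cA$. Let $\sigma(o)$ be the sequence of windows of $\mathbf b(1)$, and let $h$ send the window at $i$ to $z_{i-1}^{-1}z_i$. Step 2 shows that $h$ is well defined and that (M1) holds. Property (M3) follows from \eqref{qg} and $g_N\neq1$.

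Suppose that position $i'$ of $\mathbf b(k+1)$ is the $j$-th position of the block $\sigma_0(b_i)$, and use primes for the points attached to $\mathbf b(k+1)$. By \eqref{offset} and equivariance, $\Phi(g_{i-1})^{-1}g'_{i'-1}$ depends only on $b_i$ and $j$. By Step 2, $\Phi(z_{i-1})^{-1}z'_{i'-1}$ then depends only on $j$ and the window at $i$, that is, on an edge $e$ of $\Gamma$. Let $c(e)$ be its class. Label the $i$-th edge out of $o$ by the class of the prefix $z_{i-1}$ for $\mathbf b(1)$. Then (M2) follows by induction on $k$.
\end{proof}

\subsubsection{Passing to arithmetic progressions}
Call a model \emph{normal} if:
\begin{enumerate}
\item[(N1)] every component of $\Gamma$ has a positive adjacency matrix;
\item[(N2)] the map sending $b\in\cA$ to the first letter of $\sigma(b)$ is idempotent;
\item[(N3)] no eigenvalue of $B$ other than $1$ is a root of unity;
\item[(N4)] for every $k\ge1$, every letter of $\cA$ occurs in $\sigma^k(o)$.
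\end{enumerate}
If $(w_k)$ has a model over $B$, then $(w_{p_1k+r_1})_k$ has one over $B^{p_1}$. We use $\sigma^{p_1}$ on $\cA$, send $o$ to $\sigma^{p_1+r_1}(o)$, and label each new edge by the value of $T$ on the path it represents. For sufficiently divisible $p_1$ and every $r_1\geq0$, this model is normal once unused letters are discarded. For (N1) this is Perron--Frobenius theory, and for (N4) it holds because the set of letters of $\sigma^k(o)$ is eventually periodic in $k$.

Apply this and Proposition \ref{model} to $x,f(x),\dots,f^{p_0-1}(x)$. We obtain $p$ such that each sequence $(f^{pk+r}(x))_k$ has a normal model over $f_{ab}^p$, after a shift of $k$ by a constant $k_0$. The shift does not affect our theorems, because $D_{k+k_0}D_k^{-1}$ converges to an invertible map that is the identity on $V_0$ and preserves the other summands. From now on, $(w_k)$ is a sequence with a normal model over $B$.

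For $m\le k$, the word $w_m$ is a product of $|\sigma(o)|$ words of the form $h(\sigma^{m-1}(b))$. By (N4), each of these is a subword of $w_k$. Hence
\begin{equation}\label{mono}
\text{each point of $\shd w_m$ is a sum of $|\sigma(o)|$ points of $\shd w_k-\shd w_k$.}
\end{equation}

\subsubsection{The growth of a single coordinate}
For a complex linear functional $\xi$ on $\R^n$, put $\omega_k(\xi)=\max_{\shd w_k}|\xi|$. Let $H_\mu$ be the generalized $\mu$-eigenspace of the map $\xi\mapsto\xi B$. Below, $\gamma=e_1\cdots e_k$ denotes an arbitrary element of $\cP_k$.

\begin{lemma}\label{poly}
For $\xi\in H_\mu$ there are polynomials $Q_e$ and a function $\zeta$ on the vertices such that
\begin{gather}
\xi T(\gamma)=\sum_{j=1}^k\mu^{k-j}Q_{e_j}(k-j)+\zeta(\tau(\gamma)),\label{Q}\\
|\mu^mQ_e(m)|\le C\omega_{m+2}(\xi)+C\qquad(m\ge1).\label{Qb}
\end{gather}
The construction of $Q_e$ commutes with field automorphisms of $\mathbb C$.
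\end{lemma}
\begin{proof}
Let $\ell_m(b)$ be the path of length $m$ from $b$ that always takes the first outgoing edge. For $b\in\cA$, by (N2), it consists of one edge followed by repetitions of a single loop. Hence
\[\xi T(\ell_m(b))=\mu^mP_b(m)+\kappa_b\qquad(m\ge1)\]
for a unique polynomial $P_b$ and constant $\kappa_b$, with the convention that $\kappa_b=0$ if $\mu=1$. By (M2), the same holds for $b=o$ with $P_o=0$ and $\kappa_o=0$. Define $Q_e$ by
\[\mu^mQ_e(m)=\xi B^mc(e)+\mu^mP_{\tau(e)}(m)-\mu^{m+1}P_{\iota(e)}(m+1).\]
Telescoping gives \eqref{Q} with $\zeta(b)=-P_b(0)$. Up to an additive constant, $\mu^mQ_e(m)$ is the value of $\xi$ on
\[T\big(e\,\ell_m(\tau(e))\big)-T\big(\ell_{m+1}(\iota(e))\big).\]
If $\iota(e)=o$, this is a difference of two points of $\shd w_{m+1}$. Otherwise, prefixing both paths with an edge from $o$ shows that it is a difference of two points of $\shd w_{m+2}$. With \eqref{mono}, this gives \eqref{Qb}.
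\end{proof}

If $|\mu|>1$, the lemma shows that either $\omega_k(\xi)$ grows exponentially, or all $Q_e$ vanish and $\xi T(\gamma)$ depends only on $\tau(\gamma)$. The case $|\mu|=1$ takes more work.

\begin{lemma}\label{neutral}
Let $\xi\in H_\mu$ with $|\mu|=1$. There are an integer $d\ge0$, polynomials $R_e$ and a function $\zeta'$ such that
\begin{equation}\label{R}
\xi T(\gamma)=\sum_{j=1}^k\mu^{k-j}R_{e_j}(k-j)+\zeta'(\tau(\gamma)),
\end{equation}
where $\deg R_e\le d$ for transient $e$, and $\deg R_e\le d-1$ for recurrent $e$. If $d\ge1$, then $\omega_k(\xi)\asymp k^d$. If $d=0$, then $\xi T(\gamma)$ depends only on $\tau(\gamma)$ and on the set of transient edges of $\gamma$.
\end{lemma}
Here a polynomial of negative degree is zero.
\begin{proof}
If all $Q_e$ vanish, take $d=0$. Otherwise let $\delta$ be their largest degree, and let $g(e)$ be the coefficient of $m^\delta$ in $Q_e(m)$. Call $g$ a \emph{coboundary} on a component if $g(e)=v(\tau(e))-\mu v(\iota(e))$ on its edges, for some function $v$ on its vertices.

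\emph{Case 1: $g$ is a coboundary on every component.} Extend $v$ by zero to the remaining vertices, which include $o$. Put $d=\delta$ and
\[R_e(m)=Q_e(m)-m^\delta v(\tau(e))+\mu(m+1)^\delta v(\iota(e)).\]
The degree bounds hold, and \eqref{R} follows by telescoping. It gives $\omega_k(\xi)=O(k^d)$. For $d\ge1$, the matching lower bound follows from \eqref{Qb}. For $d=0$ and $\mu=1$, the last assertion follows from \eqref{R}.

We show that $d=0$ and $\mu\ne1$ cannot occur in this case. By (N3) and Kronecker's theorem, a field automorphism of $\mathbb C$ takes $\mu$ to some $\mu'$ with $|\mu'|>1$. Let $\xi'\in H_{\mu'}$ be the image of $\xi$. By the conjugate of \eqref{R}, the number $\xi'T(\gamma)$ is determined by $\tau(\gamma)$, the transient edges of $\gamma$ and their positions. So it takes $O(k^C)$ values on $\cP_k$. The points $T(\gamma)$, in their natural order, start at $0$ and move by bounded steps. Hence $\omega_k(\xi')=O(k^C)$. Now \eqref{Qb}, applied to $\xi'$, forces the conjugates of all the $Q_e$ to vanish, a contradiction.

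\emph{Case 2: $g$ is not a coboundary on some component $\Delta$.} Put $d=\delta+1$ and $R_e=Q_e$. We need only prove the lower bound on $\omega_k(\xi)$. We have
\begin{equation}\label{top}
\xi T(\gamma)=\sum_j\mu^{k-j}(k-j)^\delta g(e_j)+O(k^\delta).
\end{equation}
Fix a vertex $b$ of $\Delta$ and a loop $\ell$ at $b$. If $\mu\ne1$, then constants are coboundaries and $\sum_{m<k}\mu^mm^\delta=O(k^\delta)$. In that case we may subtract a constant from $g$ and assume that $g(\ell)=0$.

For a path $\eta=e_1\cdots e_m$ in $\Delta$, put $z(\eta)=\sum_j\mu^{m-j}g(e_j)$. Suppose that $z$ vanished on all closed paths at $b$. Since $z(\eta\eta')=\mu^{|\eta'|}z(\eta)+z(\eta')$, the value of $z$ on a path from $b$ would depend only on its endpoint, and this function of the endpoint would exhibit $g$ as a coboundary. So $z(\eta)\ne0$ for some closed path $\eta$ at $b$.

Let $\gamma$ begin with an edge from $o$ to $b$. If $\mu=1$, continue by repeating $\eta$. If $\mu\ne1$, the integers $m$ with $\operatorname{Re}\mu^m\ge1/2$ have bounded gaps. We can therefore continue with at least $k/C$ copies of $\eta$, each ending at a position $k-m$ with $m$ of this kind, and fill the remaining positions with $\ell$. In both cases a copy of $\eta$ ending at $k-m$ contributes $\mu^mm^\delta z(\eta)+O(k^{\delta-1})$ to \eqref{top}. Thus $|\xi T(\gamma)|\ge k^{\delta+1}/C$ for large $k$.
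\end{proof}

\subsubsection{The rescaling}
For $0\le d\le n$, let $W_d=\{\xi:\omega_k(\xi)=O(k^d)\}$. This space is closed under complex conjugation. It is $B$-invariant because $T(\gamma e)=BT(\gamma)+c(e)$, so it is the sum of its intersections with the $H_\mu$. The definition of $T$ gives $H_\mu\subset W_0$ if $|\mu|<1$, and $H_\mu\subset W_n$ if $|\mu|=1$. If $|\mu|>1$, Lemma \ref{poly} gives $W_n\cap H_\mu=W_0\cap H_\mu$.

Let $W_d^\perp\subset\R^n$ be the annihilator of $W_d$, and put $W_{-1}^\perp=\R^n$. Set $V_\infty=W_n^\perp$. For $0\le d\le n$, let $V_d$ be a $B_s$-invariant complement of $W_d^\perp$ in $W_{d-1}^\perp$. By the previous paragraph, this decomposition has the spectral properties stated in Theorem \ref{shape}. Let $\pi_d$ be the associated projections, which commute with $B_s$. Note that $D_k\to\pi_0$.

The functionals with $\xi=\xi\pi_d$ are spanned by those that lie in some $H_\mu$. For finite $d$, a nonzero such functional lies in $W_d$ and not in $W_{d-1}$. So for $1\le d\le n$, the integer given by Lemma \ref{neutral} is $d$.

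\begin{lemma}\label{coords}
The vectors $D_kT(\gamma)$ are uniformly bounded, and the following hold.
\begin{enumerate}
\item[(a)] There is $\theta<1$ with this property. Suppose that $\gamma\in\cP_k$ and $\gamma'\in\cP_{k'}$ have the same first $J$ edges, the same last $J$ edges and the same transient edges, where $J\geq1$. Then the $V_0$ and $V_\infty$ components of $D_kT(\gamma)-D_{k'}T(\gamma')$ are $O(\theta^J)$.
\item[(b)] For $1\le d\le n$ and $\xi=\xi\pi_d\in H_\mu$, there is a function $g$ on the edges such that
\begin{align*}
\xi D_kT(\gamma)={}&\frac1k\sum_{e_j\ \mathrm{recurrent}}\mu^{-j}\Big(1-\frac jk\Big)^{d-1}g(e_j)\\
&+\sum_{e_j\ \mathrm{transient}}\mu^{-j}\Big(1-\frac jk\Big)^{d}g(e_j)+O(1/k).
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
Part (b) follows by dividing \eqref{R} by $k^d\mu^k$ and keeping the leading coefficients.

The $V_0$ component is bounded by definition, and it is detected by functionals $\xi\in W_0\cap H_\mu$. If $|\mu|<1$, the last $J$ edges determine $\xi T(\gamma)$ up to an exponentially small error. If $|\mu|\ge1$, Lemmas \ref{poly} and \ref{neutral} show that it is determined by the terminal vertex and the transient edges.

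For $1\le d\le n$, the space $BV_d$ lies in the sum of the generalized eigenspaces of modulus one, so $\pi_\infty B\pi_d=0$. Since $\pi_0T(\gamma)$ is bounded,
\begin{equation}\label{expand}
\pi_\infty T(\gamma e)=B\pi_\infty T(\gamma)+O(1).
\end{equation}
As $B$ expands $V_\infty$, the vector $B^{-k}\pi_\infty T(\gamma)$ is bounded, and it is exponentially close in $J$ to $B^{-J}\pi_\infty T(e_1\cdots e_J)$.
\end{proof}

\subsubsection{Convergence of the shadows}
Put $\Psi_k(\gamma)=(D_kT(\gamma),\tau(\gamma))\in\R^n\times\cA$.

\begin{prop}\label{sets}
The sets $\Psi_k(\cP_k)$ converge.
\end{prop}
\begin{proof}
We stretch a given path to any much greater length while hardly changing its image. Fix a small $\epsilon>0$. Say that integers $j,j'$ are \emph{in phase} if $|\mu^j-\mu^{j'}|<\epsilon$ for every eigenvalue $\mu$ of modulus one. A rotation of a compact group is uniformly recurrent. So there is $N$ such that any $N$ consecutive integers include one in phase with any prescribed integer. Choose $J\ge N/\epsilon$ with $\theta^J<\epsilon$. Let $k\ge J/\epsilon$, $k'\ge k/\epsilon$ and $\gamma\in\cP_k$. The implied constants below do not depend on these choices.

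Cut $\gamma$ into blocks of length $J$, allowing the last block any length in $[J,2J)$. Call a block \emph{good} if it is neither the first nor the last and contains no transient edge. All but $O(1)$ blocks are good. Put
\[M=\Big\lfloor\frac{k'-k}{k}\cdot\frac J{J+N}\Big\rfloor=(1+O(\epsilon))\frac{k'}k.\]
Build a path $\gamma'$ from left to right. Copy each block that is not good once. Copy each good block $M$ times, and follow each copy by a connecting path in the same component that leads to the start of the next block to be laid down. By (N1), connecting paths of every positive length exist. Choose each length in $[1,N]$ so that the next block starts at a time in phase with its starting time in $\gamma$. The total length is then between $(1-O(\epsilon))k'$ and $k'$. Lengthen the last connecting path so that $\gamma'\in\cP_{k'}$.

The paths $\gamma$ and $\gamma'$ have the same terminal vertex and satisfy the hypotheses of Lemma \ref{coords}(a). It remains to compare the sums in Lemma \ref{coords}(b). If the $j$-th edge of $\gamma$ is copied to position $j'$, then $|j/k-j'/k'|=O(\epsilon)$. Moreover $j$ and $j'$ are in phase unless the copy comes after the last connecting path, and in that case $1-j/k$ and $1-j'/k'$ are both $O(\epsilon)$. Since $d\ge1$, the sums over transient edges differ by $O(\epsilon)$. In the sums over recurrent edges, each edge of a good block has $M$ copies, and all other edges make up a fraction $O(\epsilon)$ of either path. So these sums also differ by $O(\epsilon)$.

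Thus $\Psi_{k'}(\gamma')$ is within $O(\epsilon)$ of $\Psi_k(\gamma)$. It follows that each subsequential limit of points of the sets $\Psi_k(\cP_k)$ is a limit along the full sequence. The sets are uniformly bounded, so they converge.
\end{proof}

By \eqref{union} and $D_k\to\pi_0$, the sets $D_k\shd w_k$ converge to a compact set $K$. It is connected because each $\shd w_k$ is.

\subsubsection{No dimension is lost}
By (N4), the same generators occur in every $w_k$, so $Y=\operatorname{span}\shd w_k$ does not depend on $k$. A functional that vanishes on $Y$ lies in $W_0$. Hence $Y=\pi_0Y\oplus W_0^\perp$ and $D_kY=Y$. So $Z=\operatorname{span}K$ is contained in $Y$, and we must prove equality.

By \eqref{mono}, if $m=m(k)\le k$, then every limit point of the sets $D_k\shd w_m$ lies in $Z$. Taking $m=1$ gives $\pi_0Y\subset Z$. If $m\to\infty$ and $D_kD_m^{-1}\to\Lambda$ along a subsequence, we obtain $\Lambda K\subset Z$, and so $\Lambda Z\subset Z$.

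Given $0<t<1$, choose $k$ and $m$ so that $m/k\to t$, $k-m\to\infty$, and $\mu^{k-m}\to1$ for all eigenvalues of modulus one. Then $\Lambda=\sum_{d=0}^nt^d\pi_d$. Varying $t$ shows that $Z$ is invariant under $\pi_0,\dots,\pi_n$, and hence under $\pi_\infty$. Taking $m=k-1$ shows that $\pi_dZ$ is $B_s$-invariant for $1\le d\le n$, and that $\pi_\infty Z$ is $B$-invariant.

Suppose that $\pi_dZ\ne V_d$ for some $1\le d\le n$. Then some nonzero $\xi=\xi\pi_d\in H_\mu$ vanishes on $K$. This means that $\omega_k(\xi)=o(k^d)$, contradicting Lemma \ref{neutral}.

Finally, extend any $\gamma\in\cP_k$ to an infinite path $e_1e_2\cdots$. Let $y_j$ be the image of $\pi_\infty T(e_1\cdots e_j)$ in $V_\infty/\pi_\infty Z$. Then $B^{-j}y_j\to0$, and $y_{j+1}-By_j=O(1)$ by \eqref{expand}. Therefore
\[y_k=-\sum_{i\ge1}B^{-i}(y_{k+i}-By_{k+i-1})=O(1).\]
So every functional $\xi=\xi\pi_\infty$ that vanishes on $Z$ belongs to $W_0$. It then annihilates $V_\infty$, and so is zero. Thus $\pi_\infty Z=V_\infty$ and $Z=Y$. This proves Theorem \ref{shape}.\qed

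\subsection{Proof of Theorem \ref{dark}}
Choose $\gamma$ uniformly in $\cP_k$. We first show that $\Psi_k(\gamma)$ converges in law.

\subsubsection{Skeletons}
Let $\rho_\Gamma\ge1$ be the spectral radius of $\Gamma$. Call a component \emph{dominant} if it has this spectral radius, and choose a base vertex in each dominant component. Deleting the base vertices strictly lowers the spectral radius. So the number of paths of length $m$ with no base vertex in their interior is $O(\rho_1^m)$ for some $\rho_1<\rho_\Gamma$.

Suppose that $\gamma$ visits the base vertices of exactly the components $\Delta_1,\dots,\Delta_s$, in this order. Write
\[\gamma=\beta_0\eta_1\beta_1\cdots\eta_s\beta_s,\]
where $\eta_i$ is the closed path from the first to the last visit to the base vertex of $\Delta_i$. Call $\beta=(\beta_0,\dots,\beta_s)$ the \emph{skeleton} of $\gamma$, and let $|\beta|$ be its total length. Then $\sum_\beta\rho_\Gamma^{-|\beta|}<\infty$. Given $\beta$, the closed paths $\eta_i$ are arbitrary, subject only to their total length. By Lemma \ref{bridge}(1), for $s\ge1$ the number of paths in $\cP_k$ with skeleton $\beta$ is
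\[\rho_\Gamma^{k-|\beta|}\sum_{m_1+\dots+m_s=k-|\beta|}\ \prod_{i=1}^su_{m_i}(\Delta_i).\]
The sum is at most $(k+1)^{s-1}$, and it is asymptotic to a positive multiple of $k^{s-1}$. Paths that visit no base vertex are negligible.

From now on, let $s$ be the largest value that occurs. Dominated convergence gives
\begin{equation}\label{count}
\#\cP_k\asymp k^{s-1}\rho_\Gamma^k.
\end{equation}
It also shows that the law of the skeleton converges in total variation to a law on the skeletons with this value of $s$. It therefore suffices to prove convergence conditionally on one such skeleton $\beta$.

\subsubsection{The law given the skeleton}
Given $\beta$, the law of the lengths $m_i=|\eta_i|$ is within $o(1)$, in total variation, of the uniform law on $\{\sum m_i=k-|\beta|\}$. In particular, every $m_i$ tends to infinity in probability.

Put $j_i=m_1+\dots+m_i$. The numbers $j_i/k$, $1\le i<s$, converge in law to the order statistics $t_1\le\dots\le t_{s-1}$ of $s-1$ independent uniform points of $[0,1]$. Let $\mathbb T$ be the compact group generated by the tuple $(\mu)$ of eigenvalues of modulus one. The powers of this tuple equidistribute in $\mathbb T$ on every long interval. So the tuples $(\mu^{j_i})$, $1\le i<s$, converge jointly with the $j_i/k$ to independent Haar distributed elements of $\mathbb T$. Set $j_0=0$ and $t_0=0$.

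Given the lengths, the $\eta_i$ are independent uniform closed paths. By Lemma \ref{bridge}(3), we may replace $g(e_j)$ by $\nu_{\Delta_i}(g)$ along $\eta_i$ in Lemma \ref{coords}(b), with an error that tends to zero in probability. If $\mu\ne1$, the first sum then tends to zero by Abel summation. If $\mu=1$, it is a Riemann sum. All transient edges lie in the skeleton, and those in $\beta_s$ contribute $o(1)$. So, up to an error that tends to zero in probability, $\xi D_kT(\gamma)$ equals
\[
\mathbf 1_{\{\mu=1\}}\sum_{i=1}^s\nu_{\Delta_i}(g)\int_{j_{i-1}/k}^{j_i/k}(1-t)^{d-1}\,dt+\sum_{i=0}^{s-1}\kappa_i\,\mu^{-j_i}\Big(1-\frac{j_i}k\Big)^d,
\]
where the constants $\kappa_i$ depend only on $\beta$ and $\xi$. Hence the components in $V_1,\dots,V_n$ converge jointly in law.

The vertex $\tau(\gamma)$ is determined by $\beta$. By Lemma \ref{coords}(a), the $V_0$ and $V_\infty$ components are within $O(\theta^J)$ of a function, independent of $k$, of the first $J$ edges of $\eta_1$ and the last $J$ edges of $\eta_s$. By Lemma \ref{bridge}(2), these edges converge in law, and they are asymptotically independent of the lengths $m_i$. Letting first $k$ and then $J$ tend to infinity proves that $\Psi_k(\gamma)$ converges in law.

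\subsubsection{From paths to darkness}
For $b\in\cA$, let $\mathfrak m_b=l(h(b))\,\drk h(b)$, which is the zero measure if $h(b)$ is empty. For a continuous function $\phi$ on $\R^n$, (M1) and (M2) give
\begin{equation}\label{weight}
\int\phi\;d\big((D_k)_*\drk w_k\big)=\frac{\mathbb E\int\phi\big(D_kT(\gamma)+D_ky\big)\,d\mathfrak m_{\tau(\gamma)}(y)}{\mathbb E\;l\big(h(\tau(\gamma))\big)}.
\end{equation}
The numerator and the denominator both converge, because $\Psi_k(\gamma)$ is bounded and converges in law and $D_k\to\pi_0$. By (M3), the denominator is bounded away from zero. So the measures converge, and by Theorem \ref{shape} the limit is supported in $K$.\qed

\subsection{Proof of Corollary \ref{cor}}
(1) The sets $D_k\shd w_k$ contain bases of $Y$ that converge to a basis of $Y$. So the maps $L_kD_k^{-1}|_Y$ are bounded along the given subsequence. If $L$ is one of their limit points, the limit set is $LK$.

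(2) Take $r=0$. By Lemma \ref{bcc}, the sets $\shd w_k$ are unbounded, so $V_0\ne\R^n$. If $V_\infty\ne0$, let $\lambda^p$ be the spectral radius of $B|_{V_\infty}$, and let $d+1$ be the largest size of a Jordan block of $B|_{V_\infty}$ with an eigenvalue of that modulus. Otherwise let $\lambda=1$, and let $d$ be maximal with $V_d\ne0$. The maps $(pk)^{-d}\lambda^{-pk}U^{-pk}D_k^{-1}$ converge to a map that is nonzero on $V_\infty$ in the first case and on $V_d$ in the second. Since $K$ spans $Y\supset W_0^\perp$, the sets $Z_k=k^{-d}\lambda^{-k}U^{-k}\shd f^k(x)$ converge along multiples of $p$ to a set $K'\ne\{0\}$. The measures converge by Theorem \ref{dark}. The same argument applies to every $r$, with the same $\lambda$ and $d$, because consecutive shadows have comparable diameters.

Put $A=\lambda^{-1}U^{-1}f_{ab}$. Lemma \ref{bcc} gives $d_H(Z_{k+1},AZ_k)\to0$, so $A^pK'=K'$. Every point of $K'$ thus has a bounded two-sided $A$-orbit. Since $A$ has positive eigenvalues, such a point is fixed by $A$. Hence the limit along every residue class is $K'$.\qed

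\subsection{Proof of Theorem \ref{finite}}
Here (N3) gives $B=I$, so $T(\gamma)=\sum_jc(e_j)$.

\subsubsection{The polytopes}
Take $r=0$. For a path $\gamma$ from $o$ that meets some component, let $\Pi_\gamma$ be the convex hull of the vectors $T(\eta)/|\eta|$, where $\eta$ ranges over the simple cycles in the components met by $\gamma$. There are finitely many such polytopes, all with rational vertices. Let $\Pi$ be their union.

Erasing simple cycles from $\gamma\in\cP_k$ one at a time leaves a path of bounded length. So $T(\gamma)$ is within bounded distance of $k\Pi_\gamma$. Conversely, let $y=\sum_\eta t_\eta T(\eta)/|\eta|$ be a convex combination in some $\Pi_\gamma$. There is a path from $o$ of length at most $C$ through all vertices of the relevant components. Insert $\lfloor t_\eta(k-C)/|\eta|\rfloor$ copies of each $\eta$, and extend the result arbitrarily to length $k$. On this path $T$ takes the value $ky+O(1)$. Thus $d_H(\shd w_k,k\Pi)=O(1)$.

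Put $K(f,x)=\Pi/p$. It is a limit of connected sets containing $0$, so it is connected and contains $0$. Lemma \ref{bcc} extends the estimate to the other residue classes, which proves (1). The same lemma gives the conjugation formula in (2).

\subsubsection{Finiteness}
Choose $p_0$ in Proposition \ref{model} divisible by the order of $f_{ab}$, so that $\Phi$ acts trivially on homology. The map $\varphi$ does not depend on $x$. For a reduced edge path $\alpha$ in $G$, choose a lift $\tilde\alpha$, and let $\Sigma_k(\alpha)$ be the set of classes $[q(y)]$ of the vertices $y$ of $\tilde\varphi_\#^k(\tilde\alpha)$. Changing the lift translates $\Sigma_k(\alpha)$ by a vector independent of $k$. Since $\tilde\varphi$ moves homology classes of points a bounded distance, the sets $k^{-1}\Sigma_k(\alpha)$ are bounded in $k$.

Choose a subsequence along which they converge whenever $\alpha$ is a vertex, a term of kind (i), or an exceptional path with $m=0$. These are finitely many paths. A Nielsen path has the same limit as its initial vertex, and $Eu^m\bar E'$ has the same limit as $E\bar E'$. So every term has one of finitely many limits.

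For any $x$, the set $\Sigma_k(\alpha_1)$ stays within bounded Hausdorff distance of $\shd f^{p_0(k+k_0+1)}(x)$, because $q$ is a quasi-isometry of trees. Since $\alpha_1$ splits into terms, $p_0K(f,x)$ is a union of some of these finitely many limits. This completes (2).

\subsubsection{The splines}
By (M1), (M3) and \eqref{count}, the integer $s$ of the statement is the one in \eqref{count}, and $\rho_\Gamma=\rho^p$. Given a skeleton, Lemma \ref{bridge}(3) shows that $T(\gamma)/k$ converges in law to
\[\sum_{i=1}^s(t_i-t_{i-1})\,\nu_{\Delta_i}(c),\qquad\text{where }t_s=1.\]
This is the simplex spline with knots $\nu_{\Delta_i}(c)\in\Q(\rho)^n$. There are finitely many sequences $(\Delta_1,\dots,\Delta_s)$. The skeleton determines $\tau(\gamma)$, so the weighting in \eqref{weight} changes only the coefficients of the mixture. Applying the rational map $p^{-1}f_{ab}^{-r}$ gives (3).

\subsubsection{The converse}
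Let $\mathcal K$ be the family of subsets of $\R^m$ that are linear images of sets $K(f,x)$ with $f_{ab}=I$, in any rank. It contains $\{0\}$. Let $P,P'\in\mathcal K$ come from $(f,x)$ and $(f',x')$, and let $v\in\R^m$. We use three constructions.
\begin{enumerate}
\item[(a)] The pair $(f*f',xx')$ shows that $P\cup P'\in\mathcal K$.
\item[(b)] Add a generator $t$, and put $g(t)=t$ and $g(y)=tf(y)t^{-1}$ for $y\in F_n$. Then $g^k(x)=t^kf^k(x)t^{-k}$. Sending $[t]$ to $v$ shows that $[0,v]\cup(v+P)\in\mathcal K$.
\item[(c)] Replacing $x$ by its commutator with a new fixed generator does not change $P$, so assume that $[x]=0$. Extend the map $g$ of (b) to another generator $z$ by $g(z)=zx$. Then $g_{ab}=I$ and
\[g^k(z)=z\,x\;tf(x)\;tf^2(x)\cdots tf^{k-1}(x)\;t^{1-k}.\]
So the cone $\bigcup_{0\le a\le1}a(v+P)$ belongs to $\mathcal K$.
\end{enumerate}
The convex hull of $0,v_1,\dots,v_j$ is the cone over $v_1+\operatorname{conv}(0,v_2-v_1,\dots,v_j-v_1)$. By (c) and induction, $\mathcal K$ contains every convex polytope that contains $0$. In a connected finite union of polytopes containing $0$, each polytope is joined to $0$ by a broken line inside the union. By (b), the polytope together with this line belongs to $\mathcal K$. By (a), so does the whole union. This proves (4).\qed

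\end{document}
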